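\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Infinitely many multi-peak solutions of bounded energy for NLS equations with a constant magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation
\[
(-i\nabla-A(x))^2u+\lambda u=|u|^{p-2}u\quad\mbox{in }\R^N,\qquad N=2,3,
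\]
where $A$ generates a constant magnetic field and $p\ge4$ is subcritical. The cubic case is included. For every nonzero field and every $k\ge3$ we construct an infinite sequence of $k$-peak solutions. The peaks lie at the vertices of regular polygons which enclose, asymptotically, a half-integer number of flux quanta. The energies increase to a finite limit, at a geometric rate which depends only on $k$. Thus the critical values are not discrete, and the solutions of bounded energy do not form a compact set modulo the symmetries of the equation. No uniqueness or non-degeneracy condition is assumed.
\end{abstract}

\section{Introduction}

This paper deals with standing waves $\psi(x,t)=e^{i\lambda t}u(x)$ of the focusing Schr\"odinger equation in a uniform magnetic field,
\[
i\,\partial_t\psi=(-i\nabla-A(x))^2\psi-|\psi|^{p-2}\psi,\qquad (t,x)\in\R\times\R^N .
\]
The profile $u\colon\R^N\to\C$ must solve
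\begin{equation}\label{eq}
(-i\nabla-A(x))^2u+\lambda u=|u|^{p-2}u,\qquad x\in\R^N .
\end{equation}
We look for solutions in $X=\{u\in L^2(\R^N,\C)\mid(\nabla-iA)u\in L^2\}$, that is, for critical points of the energy
\[
J(u)=\frac12\int_{\R^N}|(\nabla-iA)u|^2+\lambda|u|^2\,dx-\frac1p\int_{\R^N}|u|^p\,dx .
\]
When $A$ is linear and skew-symmetric, $J$ is invariant under constant phases, rotations about the direction of the field, and the magnetic translations
\[
\tau_au(x)=e^{iA(a)\cdot x}u(x-a),\qquad a\in\R^N .
\]

Equation \eqref{eq} was first studied by Esteban and Lions \cite{EL}. They obtained a least energy solution, and infinitely many solutions whose modulus is invariant under rotations about the field. Bonheure, Nys and Van Schaftingen \cite{BNV} proved that, for weak fields, the solutions with energy close to the least one form a single orbit and are cylindrically symmetric. Periodic fields are treated in \cite{AS}.

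Multi-peak solutions of magnetic NLS equations are known in the semiclassical regime \cite{BDP,CJS}, and for small or decaying electromagnetic fields \cite{LPW,PW,LW}. In all these works the peaks are held in place by an inhomogeneity of the potentials. In a homogeneous medium without magnetic field, peaks can balance one another \cite{MPW,AMPW}, but in those constructions the number of peaks, and with it the energy, grows with their separation.

These results leave two basic questions about \eqref{eq} unanswered. Is the set of solutions below a given energy finite, or at least compact, modulo the symmetries? Finiteness properties of this kind are the usual starting point of variational gluing, see \cite{CR}. And is there any solution without cylindrical symmetry? To our knowledge both questions have been open for every nonzero constant field. We show that the answer to the first is negative and the answer to the second is positive, already for solutions with three peaks.

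We write $x=(x',y)\in\R^2\times\R^{N-2}$ and denote by $(r,\theta)$ the polar coordinates of $x'$. If $N=2$ the variable $y$ is absent. Our assumptions are the following.
\begin{description}
\item[(A)] $N\in\{2,3\}$ and $A(x)=\frac B2(-x_2,x_1,0)$ with $B>0$, the last entry being dropped if $N=2$.
\item[($\boldsymbol\lambda$)] $\lambda>-B$.
\item[(p)] $4\le p<\infty$ if $N=2$, and $4\le p<6$ if $N=3$.
\end{description}
Up to an isometry and a change of gauge, \textbf{(A)} covers all nonzero constant fields in these dimensions. Condition \textbf{($\boldsymbol\lambda$)} says that the linear part of \eqref{eq} is positive.

We call a function \emph{cylindrical} if it is real and depends only on $(r,|y|)$. For such functions \eqref{eq} becomes
\begin{equation}\label{cyl}
-\Delta U+\Big(\lambda+\frac{B^2}{4}r^2\Big)U=|U|^{p-2}U .
\end{equation}
Let $E>0$ be the least energy of a nontrivial cylindrical solution, and let $\M$ be the set of positive cylindrical solutions with energy $E$. This set is nonempty and compact, see Lemma \ref{S}. Our main result is the following.

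\begin{theorem}\label{main}
Assume \textbf{(A)}, \textbf{($\boldsymbol\lambda$)} and \textbf{(p)}, and let $k\ge3$ be an integer. For every sufficiently large integer $n$ there exist a solution $u_n\in X$ of \eqref{eq}, a profile $U_n\in\M$ and a regular polygon $P_n$ in the plane $y=0$, with vertices
\[
a_n^j=t_n\Big(\cos\frac{2\pi j}k,\sin\frac{2\pi j}k,0\Big),\qquad j=0,\dots,k-1,
\]
such that, as $n\to\infty$,
\begin{equation}\label{profile}
u_n-\sum_{j=0}^{k-1}e^{2\pi ijn/k}\,\tau_{a_n^j}U_n\to0\quad\mbox{in }X,
\end{equation}
\begin{equation}\label{flux}
B\cdot\operatorname{area}(P_n)=(2n-1)\pi+o(1),
\end{equation}
and, for some constant $C_*>0$,
\begin{equation}\label{energy}
kE-J(u_n)=(C_*+o(1))\;n^{-\frac{\lambda+B}{2B}}\,(\log n)^{-\frac{N-2}2}\,\exp\Big(-\frac{2\pi n}k\tan\frac\pi k\Big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Under the same assumptions, each of the numbers $3E,4E,5E,\dots$ is the limit of a strictly increasing sequence of critical values of $J$. The set of solutions with $J\le3E$ is not compact modulo the symmetries of \eqref{eq}. It contains infinitely many solutions with different energies whose modulus is not invariant under the rotations about any axis parallel to the field (about any point, if $N=2$).
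\end{corollary}

\begin{remark}
For $k=3$, formula \eqref{energy} gives
\[
\lim_{n\to\infty}\frac{3E-J(u_{n+1})}{3E-J(u_n)}=e^{-2\pi/\sqrt3}\approx0.0266,
\]
whatever $N$, $p$, $\lambda$ and $B$ are. Such a tower of three-body states with a universal ratio recalls the Efimov effect \cite{Ef}, although the mechanism is different. When $\lambda>0$ and $B/\lambda$ is small, $E$ is the least energy of all nontrivial solutions, by \cite{BNV}.
\end{remark}

\begin{remark}
The functions $e^{i\lambda t}u_n(r,\theta-Bt,y)$ solve the non-magnetic equation $i\partial_t\psi=-\Delta\psi+\frac{B^2}4r^2\psi-|\psi|^{p-2}\psi$. They are rigidly rotating $k$-peak waves in a harmonic trap, with the same frequencies, bounded mass and arbitrarily large size.
\end{remark}

\begin{remark}
The condition $p\ge4$ ensures that the tunneling between two peaks dominates their nonlinear overlap. For $p=4$ the two effects have the same Gaussian rate and differ only by an algebraic factor. Our proof does not apply when $2<p<4$, and we make no claim in that range.
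\end{remark}

The mechanism behind Theorem \ref{main} is as follows. Two neighboring peaks at distance $d$ interact through a term of size about $e^{-Bd^2/4}$. This term is multiplied by the cosine of a phase which contains the flux through the polygon. As the polygon is dilated the interaction changes sign infinitely many times, and each oscillation produces a local extremum. The tunneling coefficient of two radial linear wells was analyzed in \cite{FSW}, and the effect of the flux on three fixed wells in \cite{HKS}. Here the wells are created by the solution and are free to move. Polygonal configurations of peaks were used for non-magnetic equations in \cite{WY}.

The main difficulty is to resolve a Gaussian-small oscillation without knowing that the profiles are isolated. For $N=2$ the positive solution of \eqref{cyl} is known to be non-degenerate in the radial class \cite{SW}, but for $N=3$ we know of such results only in certain ranges of the parameters \cite{HJ,HS}. We therefore work near the whole compact set $\M$. This device is due to Byeon and Jeanjean \cite{BJ} and was applied to magnetic equations in \cite{CJS}. In those papers it is enough to know the energy up to $o(1)$. To reach the precision needed here we use two further tools. The first is a sum of squares identity, which shows that the profiles are non-degenerate in all non-cylindrical directions except translations (Lemma \ref{nondeg}). The second is a dual estimate, which bounds the interaction of the peaks by means of their own energy deficit (Proposition \ref{upper}).

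Section 2 contains the functional setting and the study of one and two peaks. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 3.

\section{Functional setting and preliminary results}

Set $b=B/2$. The substitution $u(x)=b^{1/(p-2)}v(\sqrt b\,x)$ replaces $(B,\lambda)$ by $(2,2\lambda/B)$. It multiplies $J$ by a positive constant and preserves fluxes. Thus from now on
\[
B=2,\qquad\mu:=\lambda+2>0,\qquad H:=(-i\nabla-A)^2=-\Delta+r^2+2i\partial_\theta .
\]
In the original variables $\mu/4=(\lambda+B)/(2B)$. With $a\wedge x=a_1x_2-a_2x_1$ we have
\begin{equation}\label{tau}
\tau_au(x)=e^{ia\wedge x}u(x-a),\qquad\tau_a\tau_b=e^{ia\wedge b}\tau_{a+b}.
\end{equation}

We write $|\cdot|_s$ for the $L^s$ norm, and
\[
q=\frac p{p-1},\qquad\cN(u)=|u|^{p-2}u,\qquad(f,g)=\int f\bar g,\qquad\langle f,g\rangle=\re(f,g).
\]
Since $H\ge2$, the form
\[
Q(u)=\|u\|^2=\int_{\R^N}|(\nabla-iA)u|^2+\lambda|u|^2\,dx
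\]
defines a Hilbert norm on $X$. By the diamagnetic inequality \cite[Theorem 7.21]{LL}, $X$ embeds continuously in $L^p$ and compactly in $L^p_{\rm loc}$. Hence $G=(H+\lambda)^{-1}$ is bounded from $L^q$ to $X$. It commutes with all $\tau_a$ and with rotations in $\theta$. On cylindrical functions, $H+\lambda$ coincides with
\[
L=-\Delta+r^2+\lambda\ \ge\ \mu .
\]
On these functions $G=L^{-1}$, so it preserves positivity.

We call $u$ \emph{symmetric} if $u(r,-\theta,y)=\overline{u(r,\theta,y)}$ and $u$ is even in $y$. This property is preserved by $G$, by $\cN$ and by $\tau_{te_1}$, $t\in\R$. Let $X_0\subset X$ be the real subspace of symmetric functions. It splits orthogonally as $X_0=Y\oplus Z$, where $Y$ consists of the cylindrical functions and $Z$ of the functions with zero mean in $\theta$.

We shall use the barrier
\[
\Omega(x)=Me^{-r^2/2}W(x),\qquad W(x)=(K_0+r^2)^{-\mu/8}e^{-\delta\sqrt{1+y^2}} .
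\]
We have $L\Omega=Me^{-r^2/2}(-\Delta W+2rW_r+\mu W)$ and $2rW_r\ge-\frac\mu2W$. We fix $K_0$ large and $\delta>0$ small, so that $|\Delta W|\le\frac\mu4W$. Then
\begin{equation}\label{barrier}
L\Omega\ge\frac\mu4\Omega,\qquad\mbox{and hence}\qquad G\Omega\le\frac4\mu\Omega .
\end{equation}
The constant $M$ is chosen in the next lemma. Define
\[
\sigma=\inf\{Q(V)\mid V\in Y,\ |V|_p=1\}>0,
\]
and let $S$ be the set of positive minimizers. Then $\M=\sigma^{1/(p-2)}S$ and $E=(\frac12-\frac1p)\sigma^{p/(p-2)}$. We also set $S^*=\{U^{p-1}\mid U\in S\}\subset L^q$.

\begin{lemma}\label{S}
Every minimizing sequence for $\sigma$ has a subsequence which converges in $X$ to an element of $S\cup(-S)$. In particular $S$ is nonempty and compact. Each $U\in S$ is smooth and satisfies $LU=\sigma U^{p-1}$ and $U_r\le0$. Moreover $M$ can be fixed so that $U\le\Omega/2$ for all $U\in S$.
\end{lemma}

\begin{proof}
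The arguments are standard, compare \cite{BBJV}. For $N=2$ the embedding $Y\subset L^p$ is compact. Let $N=3$. By Steiner symmetrization in $y$, $\sigma$ is also the infimum over all real functions of $(r,y)$. Let $(V_i)\subset Y$ be minimizing. By \cite[Lemma I.1]{Li} and the bound on $\int r^2V_i^2$, there are $y_i\in\R$ such that a subsequence of $V_i(r,\cdot+y_i)$ has a nonzero weak limit. The Brezis--Lieb lemma \cite{BL} and $p>2$ imply that the convergence is strong. Since $V_i$ is even in $y$, the $y_i$ are bounded, and so $V_i$ itself has a convergent subsequence.

If $V$ is a minimizer then so is $|V|$. By the strong maximum principle $V=\pm U$, where $U>0$ is a smooth solution of $LU=\sigma U^{p-1}$. Schwarz symmetrization in $x'$ preserves $|U|_2$ and $|U|_p$ and does not increase $|\nabla U|_2$. It strictly decreases $\int r^2U^2$ unless $U$ is non-increasing in $r$. Thus $U_r\le0$.

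By compactness and local elliptic estimates, the elements of $S$ are uniformly bounded and tend to $0$ at infinity uniformly. So $(L-\frac\mu4)U\le0$ outside a fixed ball. Take $M$ so large that $U\le\Omega/2$ on this ball. Since $L-\frac\mu4$ is a positive operator, testing with $(U-\Omega/2)_+$ and using \eqref{barrier} gives $U\le\Omega/2$ everywhere.
\end{proof}

By interior estimates, the first and second derivatives of $U\in S$ are bounded by $\Omega$ times a polynomial in $r$. In particular the translation mode
\[
\dot U=\frac d{dt}\tau_{te_1}U\Big|_{t=0}=-U_r\cos\theta+i\,rU\sin\theta
\]
belongs to $Z$. The next lemma says that $U$ decreases faster than the Gaussian $e^{-r^2/2}$. A property of this type also appears in \cite{CWZZ}.

\begin{lemma}\label{mono}
For $U\in S$ we have $-U_r>rU$ when $r>0$.
\end{lemma}

\begin{proof}
Let $P=\sigma U^{p-2}$. From $LU=PU$ we obtain
\begin{equation}\label{diff}
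\big(L+r^{-2}-(p-1)P\big)(-U_r)=2rU,\qquad\big(L+r^{-2}-P\big)(rU)=-2U_r .
\end{equation}
Hence $\varphi=-U_r-rU$ satisfies
\[
(L-P+r^{-2}+2)\varphi=-(p-2)PU_r .
\]
The right-hand side is nonnegative and not identically zero. Also $L-P\ge0$, because $U$ is a positive solution of $(L-P)U=0$. Since $\varphi=O(r)$ near the axis, we may test with the negative part of $\varphi$, and we find $\varphi\ge0$. The strong maximum principle gives $\varphi>0$ for $r>0$.
\end{proof}

Fix a radial function $\psi\in C_0^\infty(\R^N)$ with $\psi\ge0$ and $\psi\not\equiv0$, and let
\[
\ell(u)=\langle u,x_1\psi\rangle .
\]
Then $\ell=0$ on $Y$, and $\ell(\dot U)>0$ for $U\in S$. The identity \eqref{sos} below can be viewed as a second order form of the level set argument of Erd\H os \cite{Er}.

\begin{lemma}\label{nondeg}
There is $c>0$ such that, for all $U\in S$ and all $\eta\in Z$ with $\ell(\eta)=0$,
\[
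Q_U(\eta):=Q(\eta)-\sigma\int_{\R^N}U^{p-2}\big(|\eta|^2+(p-2)(\re\eta)^2\big)\,dx\ \ge\ c\|\eta\|^2 .
\]
\end{lemma}

\begin{proof}
Write $\eta=\sum_{m\ge1}(\alpha_m\cos m\theta+i\beta_m\sin m\theta)$, where $\alpha_m,\beta_m$ are real functions of $(r,y)$. Then $Q_U(\eta)=\pi\sum_mq_m(\alpha_m,\beta_m)$, where
\begin{multline*}
q_m(\alpha,\beta)=\int\Big[|\nabla\alpha|^2+|\nabla\beta|^2+\Big(\frac{m^2}{r^2}+r^2+\lambda\Big)(\alpha^2+\beta^2)\\
-(p-1)P\alpha^2-P\beta^2-4m\alpha\beta\Big]\,r\,dr\,dy .
\end{multline*}
Assume first that $\alpha,\beta$ are smooth with compact support in $\{r>0\}$. Put $\alpha=-U_r\xi$ and $\beta=U\zeta$. Integrating by parts, with $LU=PU$ and the first equation in \eqref{diff}, we get
\begin{multline*}
q_m=\int\Big[U_r^2\Big(|\nabla\xi|^2+\frac{m^2-1}{r^2}\xi^2\Big)+U^2\Big(|\nabla\zeta|^2+\frac{m^2}{r^2}\zeta^2\Big)\\
-2rUU_r\xi^2+4mUU_r\xi\zeta\Big]\,r\,dr\,dy .
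\end{multline*}
One more integration by parts turns the last two terms in the bracket into $r^{-1}U^2\partial_r(r^2\xi^2-2mr\xi\zeta)$. Completing the squares we arrive at
\begin{multline}\label{sos}
q_m=\int\Big[(U_r^2-r^2U^2)\Big(\xi_r^2+\frac{m^2-1}{r^2}\xi^2\Big)+U^2(\zeta_r-m\xi)^2\\
+U^2\Big(\frac mr\zeta-(r\xi)_r\Big)^2+U_r^2\xi_y^2+U^2\zeta_y^2\Big]\,r\,dr\,dy .
\end{multline}
By Lemma \ref{mono} all the terms are nonnegative. Since $m\ge1$, the pairs considered so far are dense in the form domain of $q_m$. By Fatou's lemma, \eqref{sos} holds in general with $\ge$ in place of $=$.

Thus $q_m\ge0$. If $q_m=0$ and $m\ge2$, then $\xi=0$ and hence $\zeta=0$. If $q_1=0$, then $\xi$ is constant and $\zeta=r\xi$. So $Q_U\ge0$ on $Z$, and it vanishes only on $\R\dot U$. Since $\ell(\dot U)\ne0$, the form $Q_U$ is positive definite on $Z\cap\ker\ell$. Finally, $Q-Q_U$ is a compact form which depends continuously on $U$, and $S$ is compact. This gives the uniform bound.
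\end{proof}

Below, $\dist_X$ and $\dist_q$ denote the distances in $X$ and in $L^q$.

\begin{corollary}\label{local}
There are $\e_0,b_0,c>0$ with the following properties.
\begin{enumerate}
\item[(i)] Let $w=V+\eta\in Y\oplus Z$ satisfy $|w|_p=1$, $\ell(w)=0$ and $\dist_X(w,S)\le\e_0$. Then $Q(w)\ge\sigma+c\|\eta\|^2$.
\item[(ii)] If $\dist_q(h,S^*)\le\e_0$ and $|\ell(Gh)|\le cb_0$, there is $b\in\R$ such that $|b|\le c^{-1}|\ell(Gh)|$ and $\ell(G\tau_{-be_1}h)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The functional $\Psi(w)=Q(w)-\sigma|w|_p^2$ is of class $C^2$ near $S$. We have $\Psi(V)\ge0$ by the definition of $\sigma$, and $\Psi'(V)\eta=0$ because $\eta$ has zero mean in $\theta$. Also $\Psi''(U)[\eta,\eta]=2Q_U(\eta)$ for $U\in S$, and $\ell(\eta)=0$. The claim follows from Taylor's formula at $V$ and Lemma \ref{nondeg}.

(ii) The function $b\mapsto\ell(G\tau_{-be_1}h)=\langle Gh,\tau_{be_1}(x_1\psi)\rangle$ is smooth, and its derivative is jointly continuous in $(b,h)\in\R\times L^q$. At $b=0$ and $h=U^{p-1}$ this derivative equals $-\ell(\dot U)/\sigma<0$. By compactness it is at most $-c$ when $|b|\le b_0$ and $\dist_q(h,S^*)\le\e_0$. The intermediate value theorem gives the result.
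\end{proof}

We now compute the interaction of two peaks. Let $\cF$ be the set of cylindrical functions $f$ with $|f|\le\Omega^{p-1}$. Note that $S^*\subset\cF$. By \eqref{barrier},
\begin{equation}\label{Gf}
|Gf|\le C\Omega\qquad\mbox{for all }f\in\cF .
\end{equation}
Define
\[
\gamma(d)=d^{-\mu/2}(\log d)^{-\frac{N-2}2}e^{-d^2/2},\qquad\Phi(x)=e^{-r^2/2}\sum_{j\ge0}\frac{(\mu/4)_j}{(j!)^2}r^{2j},
\]
where $(\cdot)_j$ is the rising factorial. The series is a Kummer function. Thus $\Phi$ is the smooth solution of $L\Phi=0$ which depends only on $r$ and has $\Phi(0)=1$, and $0<\Phi\le C(1+r)^Ce^{r^2/2}$.

\begin{proposition}\label{hop}
Let $f\in\cF$, and let $a,b$ be points of the plane $y=0$. Then
\[
(\tau_af,G\tau_bf)=e^{ia\wedge b}\,\Gamma_f(|a-b|)
\]
with $\Gamma_f$ real. There is $c_*>0$ such that, as $d\to\infty$ and uniformly in $f\in\cF$,
\[
\Gamma_f(d)=(K(f)+o(1))\gamma(d),\qquad K(f):=c_*\Big(\int_{\R^N}f\Phi\,dx\Big)^2 .
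\]
\end{proposition}

\begin{proof}
By \eqref{tau}, $(\tau_af,G\tau_bf)=e^{ia\wedge b}(f,\tau_{b-a}v)$, where $v=Gf$. Since $v$ is real and even, $\overline{\tau_zv(x)}=\tau_xv(z)$. As $G$ commutes with $\tau_x$, it follows that
\[
(f,\tau_zv)=\int f(x)\,\tau_xv(z)\,dx=(GF)(z),\qquad F(z):=\int f(x)e^{ix\wedge z}f(z-x)\,dx .
\]
The function $F$ is invariant under rotations in $\theta$ and even in $y$. The reflection $x_2\mapsto-x_2$ shows that it is real. So $F$ is cylindrical, and the first claim holds with $\Gamma_f(d)=(L^{-1}F)(de_1)$. Since $p-1\ge3$, we have $|f|\le Ce^{-3r^2/2-3\delta|y|}$, and therefore
\[
|F|\le F_0:=Ce^{-3r^2/4-\delta|y|}.
\]

Let $\alpha=\coth2t$ and $\beta=1/\sinh2t$, so that $\beta^2=\alpha^2-1$. Let $\kappa_t(y)$ be the heat kernel of $\R^{N-2}$, with $\kappa_t=1$ if $N=2$. Mehler's formula gives
\[
\Gamma_f(d)=\int_0^\infty\!\!\int_{\R^N}e^{-\lambda t}\,\frac\beta{2\pi}\,e^{-\frac\alpha2(d^2+r^2)+\beta dx_1}\,\kappa_t(y)F(x)\,dx\,dt .
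\]
Substitute $t=\frac12\log d+s$ and write $\Gamma_f(d)/\gamma(d)=\int_\R\int_{\R^N}k_d(s,x)F(x)\,dx\,ds$, where $k_d=0$ for $t\le0$. For fixed $s$ we have $\beta d\to2e^{-2s}$ and $(\alpha-1)d^2/2\to e^{-4s}$. Hence
\[
k_d(s,x)\to k_\infty(s,x)=c_N\exp\Big(-\mu s-e^{-4s}-\frac{r^2}2+2e^{-2s}x_1\Big)
\]
for some $c_N>0$. For fixed $s$, dominated convergence gives $\int|k_d-k_\infty|F_0\,dx\to0$. To integrate in $s$ we use
\begin{align*}
\frac\beta{2\pi}\int_{\R^2}e^{-\frac\alpha2(d^2+r^2)+\beta dx_1-\frac34r^2}dx'
&=\frac\beta{\alpha+3/2}\exp\Big(-\frac{d^2}2-\frac{(\alpha-1)d^2}{4\alpha+6}\Big)\\
&\le e^{-2t}\exp\Big(-\frac{d^2}2-\frac{e^{-4s}}6\Big).
\end{align*}
The last step uses $\beta/(\alpha+1)=e^{-2t}$ and $(\alpha-1)/(\alpha+1)=e^{-4t}$. If $N=3$, we also have $\int\kappa_te^{-\delta|y|}dy\le C(1+t)^{-1/2}$ and $\log d\le2(1+t)(1+|s|)$. In both cases
\[
\int k_dF_0\,dx\le C(1+|s|)^{1/2}\exp\big(-\mu s-e^{-4s}/6\big),
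\]
which is integrable over $\R$. Thus $\iint|k_d-k_\infty|F_0\to0$, and $\Gamma_f(d)/\gamma(d)\to\iint k_\infty F$ uniformly in $f\in\cF$.

The mean in $\theta$ of $\exp(2e^{-2s}x_1)$ is $\sum_je^{-4js}r^{2j}/(j!)^2$. Moreover
\[
\int_\R e^{-(\mu+4j)s-e^{-4s}}ds=(\mu/4)_j\int_\R e^{-\mu s-e^{-4s}}ds .
\]
Therefore $\iint k_\infty F=c_*\int F\Phi$ with $c_*>0$. Finally,
\[
\int F\Phi=\iint f(x)f(z)e^{ix\wedge z}\Phi(x+z)\,dz\,dx,
\]
and the double integral converges absolutely. For fixed $x$, the function $\tau_{-x}\Phi$ is a smooth solution of $(H+\lambda)u=0$ which does not depend on $y$. Its angular mean is thus a multiple of $\Phi$, and evaluating at the origin shows that it equals $\Phi(x)\Phi(z)$. The same then holds for $\overline{\tau_{-x}\Phi(z)}=e^{ix\wedge z}\Phi(x+z)$. Hence $\int F\Phi=(\int f\Phi)^2$.
\end{proof}

By dominated convergence, $K$ is bounded on $\cF$ and continuous there for the $L^q$ norm. We set
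\[
K_*=\max_{f\in S^*}K(f)>0 .
\]

\section{Proof of Theorem \ref{main}}

Fix $k\ge3$. For a large integer $n$ let $\chi=e^{2\pi in/k}$, and define
\[
Ru(r,\theta,y)=u(r,\theta-2\pi/k,y),\qquad T=\chi R,\qquad X_n=\{u\in X_0\mid Tu=u\}.
\]
If $v\in X_0$, then $\sum_{j=0}^{k-1}T^jv\in X_n$. Let $\Sigma=\{|\theta|<\pi/k\}$. We say that $u\in X_n$ is \emph{normalized} if $\int_\Sigma|u|^p=1$. We shall find a local maximum on $X_n\setminus\{0\}$ of the quotient
\[
\cR(u)=k^{1-2/p}\,\frac{|u|_p^2}{Q(u)},
\]
which equals $k/Q(u)$ when $u$ is normalized.

For $t>0$ let $a_j=t(\cos\frac{2\pi j}k,\sin\frac{2\pi j}k,0)$, so that $R^j\tau_{a_0}=\tau_{a_j}R^j$. Set
\[
d=|a_1-a_0|=2t\sin\frac\pi k,\qquad s=a_0\wedge a_1-\frac{2\pi n}k=t^2\sin\frac{2\pi}k-\frac{2\pi n}k .
\]
The flux through the polygon with vertices $a_j$ is $2\pi n+ks$, and
\[
\frac{d^2}2=\Big(\frac{2\pi n}k+s\Big)\tan\frac\pi k .
\]
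We restrict $t$ to the interval $I_n=\{t>0\mid|s|\le\pi/2\}$, and we denote by $\gamma_n$ the value of $\gamma(d)$ at $s=0$. From now on, $o(\cdot)$ refers to $n\to\infty$ and is uniform in $t\in I_n$ and $f\in\cF$. We have $\gamma(d)=(1+o(1))e^{-s\tan(\pi/k)}\gamma_n$. For $j\not\equiv0,\pm1$ modulo $k$ we have $|a_j-a_0|\ge\sqrt2\,d$. So Proposition \ref{hop} gives
\begin{equation}\label{I}
\mathcal I(f):=\sum_{j=1}^{k-1}\langle\tau_{a_0}f,\chi^jG\tau_{a_j}f\rangle=\big(2K(f)\Theta(s)+o(1)\big)\gamma_n,
\end{equation}
where
\[
\Theta(s)=e^{-s\tan(\pi/k)}\cos s .
\]
On $[-\pi/2,\pi/2]$ the function $\Theta$ is nonnegative. It attains its maximum $\Theta_*>0$ only at the interior point $s=-\pi/k$.

Next we estimate the overlap of the peaks. Let $\Omega_j=\Omega(\cdot-a_j)$ and $\omega=d^{-\mu}e^{-d^2/2}$. If $z$ is the difference between $x'$ and the midpoint of $a_i$ and $a_j$, then
\[
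|x'-a_i|^2+|x'-a_j|^2=2|z|^2+\tfrac12|a_i-a_j|^2 .
\]
For $i\ne j$, each of the two algebraic factors in $\Omega_i^2\Omega_j^2$ is at most $Cd^{-\mu/2}(1+|z|)^{\mu/2}$. Hence $\int\Omega_i^2\Omega_j^2\le C\omega$. On the sector obtained by rotating $\Sigma$ through the angle $2\pi l/k$, the largest of the $\Omega_j$ is $\Omega_l$. Since $\Omega$ is bounded and $p\ge4$, it follows that, for $j\ne0$ and every $i$,
\begin{equation}\label{overlap}
\int_{\R^N}\Omega_0^{p-2}\Omega_j^2+\int_\Sigma\Omega_j^p+\int_{\R^N\setminus\Sigma}\Omega_0^{p-1}\Omega_i\le C\omega=o(\gamma_n).
\end{equation}

For $u\in X_n$ and $t\in I_n$ we define the symmetric function
\[
h(u,t)=\tau_{-te_1}\big(\mathbf 1_\Sigma\,\cN(u)\big).
\]
If $u$ is normalized, then $|h(u,t)|_q=1$. The condition $\ell(Gh(u,t))=0$ will express that the peak of $u$ in $\Sigma$ is centered at $te_1$.

\begin{proposition}\label{lower}
For large $n$ there are a normalized $u\in X_n$ and $t\in I_n$ such that $\ell(Gh(u,t))=0$, $\dist_q(h(u,t),S^*)=o(1)$ and
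\[
\cR(u)\ge\frac1\sigma+(2K_*\Theta_*+o(1))\gamma_n .
\]
\end{proposition}

\begin{proof}
Choose $f=U^{p-1}\in S^*$ with $K(f)=K_*$, and take the point $\bar t\in I_n$ at which $s=-\pi/k$. Put $U_j=\chi^j\tau_{a_j}U$ and $v=\sum_jU_j\in X_n$. Since $U=\sigma Gf$, we have $\sum_{j\ne0}\langle\tau_{a_0}f,U_j\rangle=\sigma\mathcal I(f)$. Therefore
\[
Q(v)=k\sigma\langle\tau_{a_0}f,v\rangle=k\sigma\big(1+\sigma\mathcal I(f)\big).
\]
By convexity and \eqref{overlap},
\[
\int_\Sigma|v|^p\ge\int_\Sigma|U_0|^p+p\sum_{j\ne0}\re\int_\Sigma\tau_{a_0}f\;\overline{U_j}\ge1+p\sigma\mathcal I(f)-C\omega .
\]
Hence $\cR(v)\ge\sigma^{-1}+\mathcal I(f)+o(\gamma_n)$. By \eqref{I}, this is the required bound.

Let $u$ be the normalized positive multiple of $v$. By \eqref{overlap}, $|h(u,\bar t)-f|_q\le C\omega^{1/p}$. Since $\ell(Gf)=0$, Corollary \ref{local}(ii) provides $t=\bar t+O(\omega^{1/p})$ with $\ell(Gh(u,t))=0$. This shift changes $s$ by $o(1)$, so $t\in I_n$. It also changes $h(u,\cdot)$ by $o(1)$ in $L^q$.
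\end{proof}

For the matching upper bound we use the gap in Young's inequality,
\[
\cB(h,v)=\int_{\R^N}\Big(\frac{|h|^q}q+\frac{|v|^p}p-\re h\bar v\Big)dx\ge0,\qquad h\in L^q,\ v\in L^p .
\]
By Taylor's formula, for every $\varphi\in L^p$,
\begin{equation}\label{young}
0\le\cB(h,v+\varphi)\le\cB(h,v)-\langle h-\cN(v),\varphi\rangle+C\int\big(|v|^{p-2}|\varphi|^2+|\varphi|^p\big).
\end{equation}
Suppose that $\cB(h,v)\le C_0D$ for some $D\ge0$. Let $O\subset\R^N$ be measurable and let $\Lambda\ge1$. Taking the supremum in \eqref{young} over all $\varphi$ supported in $O$ with $|\varphi|_p=\Lambda\sqrt D$, we obtain
\begin{equation}\label{dual}
|h-\cN(v)|_{L^q(O)}\le C\sqrt D\,\Big(\Lambda^{-1}+\Lambda|v|_{L^p(O)}^{p-2}+\Lambda^{p-1}D^{\frac{p-2}2}\Big),
\end{equation}
with $C$ depending only on $C_0$ and $p$. If $D=0$, then $h=\cN(v)$ and \eqref{dual} is trivial.

The next lemma takes the place of a non-degeneracy condition. It does not estimate the distance from $h$ to $S^*$ by a power of the deficit. It does so for the distance from $h$ to the larger set $\cF$, and this will be enough.

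\begin{lemma}\label{approx}
There are $\e_1,C>0$ with the following property. Let $h$ be symmetric, with $|h|_q=1$, $\ell(Gh)=0$ and $\dist_q(h,S^*)\le\e\le\e_1$. Set
\[
D=\frac1\sigma-\langle h,Gh\rangle .
\]
Then $0\le D\le C\e$, and there is a cylindrical $v$ with $|v|\le\Omega$ and $\cB(h,v)\le CD$. Moreover, along any sequence of such $h$ with $D\to0$, we have $\dist_q(h,S^*)\to0$.
\end{lemma}

\begin{proof}
Let $U\in S$ satisfy $|h-U^{p-1}|_q\le\e$. Write $Gh=\kappa w$, with $\kappa>0$ and $|w|_p=1$, and decompose $w=V+\eta\in Y\oplus Z$. Since $GU^{p-1}=U/\sigma$, we have $|D|\le C\e$ and $\|w-U\|+\|V-U\|\le C\e$. From $\langle h,Gh\rangle=Q(Gh)$ we get $\kappa=\langle h,w\rangle/Q(w)$, and so
\[
D=\Big(\frac1\sigma-\frac1{Q(w)}\Big)+\frac{1-\langle h,w\rangle^2}{Q(w)} .
\]
Both terms are nonnegative, by Corollary \ref{local}(i) and H\"older's inequality. Since $\cB(h,w)=1-\langle h,w\rangle$, it follows that $D\ge0$ and
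\begin{equation}\label{def1}
\|\eta\|^2+(Q(w)-\sigma)+\cB(h,w)+|\kappa-\sigma^{-1}|\le CD .
\end{equation}
By \eqref{dual},
\begin{equation}\label{def2}
|h-\cN(w)|_q\le C\sqrt D .
\end{equation}
If $D\to0$, then $\eta\to0$ and $V/|V|_p$ is a minimizing sequence for $\sigma$. It stays away from $-S$, so Lemma \ref{S} gives $\dist_X(w,S)\to0$. With \eqref{def2}, this proves the last assertion.

It remains to construct $v$. The map $\cN\colon L^p\to L^q$ is Lipschitz on bounded sets. Hence $w=\kappa^{-1}Gh$, \eqref{def1} and \eqref{def2} yield
\begin{equation}\label{eqV}
V=\sigma G\cN(V)+\varrho,\qquad\|\varrho\|\le C\sqrt D .
\end{equation}
Let $v=\max\{-\Omega,\min\{V,\Omega\}\}$. Then $|v-U|_p\le|V-U|_p\le C\e$. We claim that, if $\e_1$ is small,
\begin{equation}\label{claim}
\sigma G|v|^{p-1}\le\Omega .
\end{equation}
Fix a ball $O$ centered at the origin, outside which $\sigma\Omega^{p-2}\le\mu/16$. Let $z=\mathbf 1_O\big||v|^{p-1}-U^{p-1}\big|$. Then
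\[
\sigma|v|^{p-1}\le\sigma U^{p-1}+\frac\mu{16}\Omega+\sigma z .
\]
The images under $G$ of the first two terms on the right are at most $\Omega/2$ and $\Omega/4$, by Lemma \ref{S} and \eqref{barrier}. The function $z$ is bounded by a fixed constant and is $O(\e)$ in $L^q$, so it is small in $L^2$. By local elliptic estimates, $\sigma Gz\le\Omega/4$ on $\overline O$ when $\e_1$ is small. Outside $O$ we have $L(Gz)=0\le L\Omega$, so this inequality holds everywhere. This proves \eqref{claim}.

From \eqref{eqV} and \eqref{claim} we deduce
\[
|V-v|=(|V|-\Omega)_+\le\sigma G\big(|V|^{p-1}-|v|^{p-1}\big)+|\varrho| .
\]
Where $V\ne v$ we have $|V|>\Omega\ge2U$, and hence $|V|\le2|V-U|$. Therefore
\[
|V-v|_p\le C|V-U|_p^{p-2}\,|V-v|_p+C\sqrt D .
\]
For small $\e_1$ the first term on the right is absorbed, and we get $|w-v|_p\le C\sqrt D$. Now the second inequality in \eqref{young}, at the point $w$ and with $\varphi=v-w$, together with \eqref{def1} and \eqref{def2}, gives $\cB(h,v)\le CD$.
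\end{proof}

\begin{proposition}\label{upper}
For every sufficiently small $\e>0$ the following holds. Let $u_n\in X_n$ be normalized, let $t_n\in I_n$, and let $s_n$ be the corresponding value of $s$. Assume that $h_n=h(u_n,t_n)$ satisfies $\ell(Gh_n)=0$ and $\dist_q(h_n,S^*)\le\e$, and that $\cR(u_n)\ge1/\sigma$. Then $\dist_q(h_n,S^*)\to0$ and
\[
\cR(u_n)\le\frac1\sigma+\big(2K_*\Theta(s_n)+o(1)\big)\gamma_n .
\]
\end{proposition}

\begin{proof}
We drop the index $n$ from $u_n$, $t_n$, $s_n$ and $h_n$. Let $g=\mathbf 1_\Sigma\cN(u)=\tau_{a_0}h$, so that $\cN(u)=\sum_jT^jg$. By the Cauchy--Schwarz inequality for $Q$,
\[
k^2=\langle\cN(u),u\rangle^2\le Q(u)\,\langle\cN(u),G\cN(u)\rangle=k\,Q(u)\sum_{j=0}^{k-1}\langle g,GT^jg\rangle .
\]
With $D$ and $v$ as in Lemma \ref{approx}, this reads
\begin{equation}\label{CS}
\cR(u)\le\frac1\sigma-D+\sum_{j=1}^{k-1}\langle g,GT^jg\rangle .
\end{equation}
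Let $f=\cN(v)\in\cF$ and $z=h-f$. Put $f_j=\tau_{a_j}f$ and $z_j=R^j\tau_{a_0}z$. Then $T^jg=\chi^j(f_j+z_j)$, and so
\begin{equation}\label{split}
\Big|\sum_{j=1}^{k-1}\langle g,GT^jg\rangle-\mathcal I(f)\Big|\le\sum_{j=1}^{k-1}\Big(2|(z_0,Gf_j)|+|(z_0,Gz_j)|\Big).
\end{equation}
Here we have used that $(Gf_0,z_j)=(Gf_{k-j},z_0)$. In the estimates which follow, $\Lambda\ge1$ and $\rho>0$ are parameters, and $C$ does not depend on $\Lambda$, $\rho$, $\e$ or $n$.

By \eqref{Gf}, $|Gf_j|\le C\Omega_j$. Apply \eqref{young} with $\varphi=\Lambda e^{i\vartheta}\tau_{-a_0}(\mathbf 1_\Sigma Gf_j)$ and a suitable constant phase $\vartheta$. Using \eqref{overlap} we get
\[
\Big|\int_\Sigma z_0\,\overline{Gf_j}\Big|\le\frac{CD}\Lambda+C\Lambda^{p-1}\omega .
\]
Outside $\Sigma$ we have $g=0$, hence $z_0=-f_0$. By \eqref{overlap} this region contributes at most $C\omega$. Thus
\begin{equation}\label{lin}
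|(z_0,Gf_j)|\le\frac{CD}\Lambda+C\Lambda^{p-1}\omega .
\end{equation}

Next write $z=z'+z''$, where $z'=\mathbf 1_{\{|x|<\rho\}}z$, and define $z_j'$ accordingly. By \eqref{dual} and $D\le C\e$,
\[
|z|_q\le C\sqrt D,\qquad|z''|_q\le C\nu\sqrt D,
\]
where
\[
\nu=\Lambda^{-1}+\Lambda|\Omega|_{L^p(|x|>\rho)}^{p-2}+\Lambda^{p-1}\e^{\frac{p-2}2}.
\]
The operator $G\colon L^q(\{|x|<\rho\})\to L^p(\R^N)$ is compact, since the restriction $X\to L^p(\{|x|<\rho\})$ is compact. So the image of its unit ball is uniformly small in $L^p$ outside large balls. As $|a_j-a_0|\to\infty$, this gives $|(z_0',Gz_j')|\le o(1)D$ for fixed $\rho$. Therefore
\begin{equation}\label{quad}
|(z_0,Gz_j)|\le(C\nu+o(1))D .
\end{equation}

We now choose first $\Lambda$ large, then $\rho$ large, and then $\e$ small. By \eqref{lin} and \eqref{quad}, the right-hand side of \eqref{split} is then at most $D/2+o(\gamma_n)$ for large $n$. Hence \eqref{CS} and \eqref{I} give
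\[
\cR(u)\le\frac1\sigma-\frac D2+\big(2K(f)\Theta(s)+o(1)\big)\gamma_n .
\]
Since $\cR(u)\ge1/\sigma$, we obtain $D=O(\gamma_n)\to0$. By Lemma \ref{approx}, $\dist_q(h,S^*)\to0$. Then also $\dist_q(f,S^*)\to0$, so that $K(f)\le K_*+o(1)$. As $\Theta(s)\ge0$, the proof is complete.
\end{proof}

By the Sobolev inequality there is $c_0>0$, independent of $n$, such that
\[
\frac{Q(u)}k\ge c_0\Big(\int_\Sigma|u|^p\Big)^{2/p}\qquad\mbox{for }u\in X_n .
\]
We fix $\e\in(0,\min\{\e_0,1\})$ for which Proposition \ref{upper} holds, and so small that $c_0m^{2/p}\ge\sigma m$ for $0\le m\le\e$. Let $\mathcal A_n$ be the set of pairs $(u,t)\in X_n\times I_n$ such that $u$ is normalized and
\[
\ell(Gh(u,t))=0,\qquad\dist_q(h(u,t),S^*)\le\e/2 .
\]
Let $\cR_n=\sup\{\cR(u)\mid(u,t)\in\mathcal A_n\}$. By Proposition \ref{lower}, for large $n$ the set $\mathcal A_n$ is nonempty and
\begin{equation}\label{Rn}
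\cR_n\ge\frac1\sigma+(2K_*\Theta_*+o(1))\gamma_n>\frac1\sigma .
\end{equation}

\begin{proposition}\label{max}
For large $n$, the supremum $\cR_n$ is attained at some $(v_n,t_n)\in\mathcal A_n$. As $n\to\infty$ we have $\dist_q(h(v_n,t_n),S^*)\to0$, $s_n\to-\pi/k$ and
\begin{equation}\label{value}
\cR_n=\frac1\sigma+(2K_*\Theta_*+o(1))\gamma_n .
\end{equation}
Moreover $v_n$ is a local maximum of $\cR$ on $X_n\setminus\{0\}$.
\end{proposition}

\begin{proof}
Fix a large $n$, and let $(u^i,t^i)$ be a maximizing sequence. It is bounded, so we may assume that $t^i\to t_n$ and that $u^i\to u$ weakly in $X_n$ and almost everywhere. Then $\cN(u^i)\rightharpoonup\cN(u)$ and $h(u^i,t^i)\rightharpoonup h(u,t_n)$ in $L^q$. Since $S^*$ is compact,
\[
\ell(Gh(u,t_n))=0,\qquad\dist_q(h(u,t_n),S^*)\le\e/2 .
\]
Write $\int_\Sigma|u|^p=|h(u,t_n)|_q^q=1-m$. Then $0\le m\le1-(1-\e/2)^q\le\e$. By the Brezis--Lieb lemma, $\int_\Sigma|u^i-u|^p\to m$. From $Q(u^i)=Q(u)+Q(u^i-u)+o(1)$ as $i\to\infty$ we get
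\[
\frac1{\cR_n}\ge\frac{(1-m)^{2/p}}{\cR(u)}+c_0m^{2/p}.
\]
By the choice of $\e$ and \eqref{Rn},
\[
c_0m^{2/p}\ge\sigma m\ge\frac{1-(1-m)^{2/p}}{\cR_n}.
\]
Hence $\cR(u)\ge\cR_n$. Let $v_n$ be the normalized positive multiple of $u$. Then $\cR(v_n)\ge\cR_n$, $\ell(Gh(v_n,t_n))=0$ and $\dist_q(h(v_n,t_n),S^*)\le\e$.

Now let $n\to\infty$. Proposition \ref{upper} applies to $(v_n,t_n)$ and shows that $\dist_q(h(v_n,t_n),S^*)\to0$. So, for large $n$, the pair $(v_n,t_n)$ belongs to $\mathcal A_n$ and is a maximizer. Comparing the bound of Proposition \ref{upper} with \eqref{Rn} we obtain $\Theta(s_n)\to\Theta_*$. This gives $s_n\to-\pi/k$ and \eqref{value}.

Finally fix $n$ so large that $t_n$ is interior to $I_n$ and $\dist_q(h(v_n,t_n),S^*)<\e/2$. Let $u\in X_n$ be normalized and close to $v_n$. Then $h(u,t_n)$ is close to $h(v_n,t_n)$ in $L^q$, and so $\ell(Gh(u,t_n))$ is small. By Corollary \ref{local}(ii) there is $t$ close to $t_n$ with $\ell(Gh(u,t))=0$. If $u$ is close enough to $v_n$, then $(u,t)\in\mathcal A_n$, and therefore $\cR(u)\le\cR(v_n)$. Since $\cR$ is invariant under multiplication by positive constants, $v_n$ is a local maximum.
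\end{proof}

\noindent{\bf Conclusion of the proof of Theorem \ref{main}.}
The space $X_n$ is the fixed point set of a finite group of real linear isometries of $X$ which preserve $\cR$. Thus the gradient of $\cR$ at $v_n$ lies in $X_n$, and by Proposition \ref{max} it vanishes. This means that
\begin{equation}\label{EL}
(H+\lambda)v_n=\cR_n^{-1}\cN(v_n)\qquad\mbox{in }\R^N .
\end{equation}
Hence $u_n=\cR_n^{-1/(p-2)}v_n$ solves \eqref{eq}, and
\[
J(u_n)=k\Big(\frac12-\frac1p\Big)\cR_n^{-\frac p{p-2}}=kE\,(\sigma\cR_n)^{-\frac p{p-2}} .
\]
By \eqref{value},
\[
kE-J(u_n)=\Big(\frac{2pkE\sigma K_*\Theta_*}{p-2}+o(1)\Big)\gamma_n .
\]
At $s=0$ we have $d^2/2=\frac{2\pi n}k\tan\frac\pi k$. Inserting this in the definition of $\gamma$ gives \eqref{energy}. The flux through $P_n$ is $2\pi n+ks_n=(2n-1)\pi+o(1)$, which is \eqref{flux}.

Choose $V_n\in S$ such that $|h(v_n,t_n)-V_n^{p-1}|_q\to0$. By \eqref{EL},
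\[
v_n=\cR_n^{-1}\sum_{j=0}^{k-1}T^j\tau_{a_0}Gh(v_n,t_n)=\sum_{j=0}^{k-1}\chi^j\tau_{a_j}V_n+o(1)\qquad\mbox{in }X .
\]
This is \eqref{profile}, with $U_n=\sigma^{1/(p-2)}V_n\in\M$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
By \eqref{energy}, the energies $J(u_n)$ are strictly increasing for large $n$ and converge to $kE$. Take $k=3$. By \eqref{profile}, each of the unit balls centered at the $a_n^j$ carries an amount of $\int|u_n|^p$ which is bounded below. By \eqref{flux}, the distances between these balls tend to infinity. So no subsequence of $(u_n)$ converges in $L^p$, even after applying symmetries of the equation.

Suppose that, along a subsequence, $|u_n|$ is invariant under the rotations about some axis parallel to the field. The distance from this axis to one of the vertices tends to infinity. Rotating the unit ball around that vertex, we obtain an unbounded number of disjoint balls, each carrying a fixed amount of $\int|u_n|^p$. This contradicts the boundedness of $(u_n)$ in $L^p$. \hfill$\Box$

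\begin{thebibliography}{99}

\bibitem{AMPW} W. Ao, M. Musso, F. Pacard and J. Wei, Solutions without any symmetry for semilinear elliptic problems, \emph{J. Funct. Anal.} 270 (2016), 884--956.

\bibitem{AS} G. Arioli and A. Szulkin, A semilinear Schr\"odinger equation in the presence of a magnetic field, \emph{Arch. Ration. Mech. Anal.} 170 (2003), 277--295.

\bibitem{BDP} T. Bartsch, E. N. Dancer and S. Peng, On multi-bump semi-classical bound states of nonlinear Schr\"odinger equations with electromagnetic fields, \emph{Adv. Differential Equations} 11 (2006), 781--812.

\bibitem{BBJV} J. Bellazzini, N. Boussa\"id, L. Jeanjean and N. Visciglia, Existence and stability of standing waves for supercritical NLS with a partial confinement, \emph{Comm. Math. Phys.} 353 (2017), 229--251.

\bibitem{BNV} D. Bonheure, M. Nys and J. Van Schaftingen, Properties of ground states of nonlinear Schr\"odinger equations under a weak constant magnetic field, \emph{J. Math. Pures Appl.} 124 (2019), 123--168.

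\bibitem{BL} H. Brezis and E. H. Lieb, A relation between pointwise convergence of functions and convergence of functionals, \emph{Proc. Amer. Math. Soc.} 88 (1983), 486--490.

\bibitem{BJ} J. Byeon and L. Jeanjean, Standing waves for nonlinear Schr\"odinger equations with a general nonlinearity, \emph{Arch. Ration. Mech. Anal.} 185 (2007), 185--200.

\bibitem{CWZZ} Z. Chen, Y. Wang, J. Zhang and X. Zhong, Liouville theorems and symmetry of positive solutions for partially confined nonlinear Schr\"odinger equations, arXiv:2608.21724.

\bibitem{CJS} S. Cingolani, L. Jeanjean and S. Secchi, Multi-peak solutions for magnetic NLS equations without non-degeneracy conditions, \emph{ESAIM Control Optim. Calc. Var.} 15 (2009), 653--675.

\bibitem{CR} V. Coti Zelati and P. H. Rabinowitz, Homoclinic type solutions for a semilinear elliptic PDE on $\R^n$, \emph{Comm. Pure Appl. Math.} 45 (1992), 1217--1269.

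\bibitem{Ef} V. Efimov, Energy levels arising from resonant two-body forces in a three-body system, \emph{Phys. Lett. B} 33 (1970), 563--564.

\bibitem{Er} L. Erd\H os, Rayleigh-type isoperimetric inequality with a homogeneous magnetic field, \emph{Calc. Var. Partial Differential Equations} 4 (1996), 283--292.

\bibitem{EL} M. J. Esteban and P.-L. Lions, Stationary solutions of nonlinear Schr\"odinger equations with an external magnetic field, in \emph{Partial Differential Equations and the Calculus of Variations, Vol. I}, Birkh\"auser, 1989, 401--449.

\bibitem{FSW} C. L. Fefferman, J. Shapiro and M. I. Weinstein, Lower bound on quantum tunneling for strong magnetic fields, \emph{SIAM J. Math. Anal.} 54 (2022), 1105--1130.

\bibitem{HS} H. Hajaiej and L. Song, A new method to prove the existence, non-existence, multiplicity, uniqueness, and orbital stability/instability of standing waves for NLS with partial confinement, arXiv:2211.10058.

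\bibitem{HKS} B. Helffer, A. Kachmar and M. P. Sundqvist, Flux and symmetry effects on quantum tunneling, arXiv:2307.06712.

\bibitem{HJ} Y. Hong and S. Jin, Uniqueness and orbital stability of standing waves for the nonlinear Schr\"odinger equation with a partial confinement, arXiv:2107.05185.

\bibitem{LPW} G. Li, S. Peng and C. Wang, Infinitely many solutions for nonlinear Schr\"odinger equations with electromagnetic fields, \emph{J. Differential Equations} 251 (2011), 3500--3521.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., 2001.

\bibitem{Li} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 223--283.

\bibitem{LW} W. Liu and C. Wang, Infinitely many solutions for a nonlinear Schr\"odinger equation with non-symmetric electromagnetic fields, arXiv:1406.4577.

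\bibitem{MPW} M. Musso, F. Pacard and J. Wei, Finite-energy sign-changing solutions with dihedral symmetry for the stationary nonlinear Schr\"odinger equation, \emph{J. Eur. Math. Soc.} 14 (2012), 1923--1953.

\bibitem{PW} H. Pi and C. Wang, Multi-bump solutions for nonlinear Schr\"odinger equations with electromagnetic fields, \emph{ESAIM Control Optim. Calc. Var.} 19 (2013), 91--111.

\bibitem{SW} N. Shioji and K. Watanabe, Uniqueness and nondegeneracy of positive radial solutions of $\operatorname{div}(\rho\nabla u)+\rho(-gu+hu^p)=0$, \emph{Calc. Var. Partial Differential Equations} 55 (2016), Art. 32.

\bibitem{WY} J. Wei and S. Yan, Infinitely many positive solutions for the nonlinear Schr\"odinger equations in $\R^N$, \emph{Calc. Var. Partial Differential Equations} 37 (2010), 423--439.

\end{thebibliography}

\end{document}
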